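\documentclass[12pt]{article}
\usepackage{amsmath}
\usepackage{cite}

\begin{document}

\title{\large{\bf Dispersive bound on four-dimensional Planck mass}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The limits on the four-dimensional reduced Planck mass $M_R$ from AGASA (488 GeV) and the LHC (1.99 TeV) rest on a geometric cross-section for black hole formation. We show that unitarity and analyticity bound $M_R$ from below as soon as this cross-section holds for center of mass energies between $E/2$ and $E$. In the large hidden sector model, with contact interactions as large as strong coupling suggests, we find $M_R>14$ TeV for $E$ at the top of the cosmic ray range, and $M_R>1.8\times10^{14}$ GeV for $E=2.4\times10^{16}$ GeV. At the latter energy the same inequality, applied to neutrinos, gives $M_R>74$ TeV without reference to a hidden sector.
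\end{abstract}

\newpage

Gravity can become strong near the weak scale in four dimensions if it couples to a very large number of fields \cite{Dvali,DvaliRedi,CHR}. Particle collisions could then produce small black holes. Calmet and Feliciangeli \cite{CF}, adapting the analysis of Anchordoqui {\it et al.} \cite{AFGS}, used AGASA data to obtain $M_R>488$ GeV for the reduced Planck mass. The best direct limit we know of for the four-dimensional case is 1.99 TeV, from CMS \cite{CMS}. Searches for quantum black holes in extra-dimensional models now reach 9.4 TeV \cite{ATLAS}, and no search for real black holes at the present LHC can go beyond 13.6 TeV. Limits of a different kind follow if quantum gravity is assumed to violate flavor, CP or baryon number \cite{CFG}, which we shall not do. The production limits all constrain the mass parameter of a geometric cross-section. Our purpose is to bound the same parameter with a dispersion relation.

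The mechanism is that of the Froissart--Martin bound \cite{FM}: absorption at large impact parameter requires a long range force. Dvali and Gomez stressed that growing gravitational cross-sections need light mediators \cite{DG}, and Goldberg and Weiler applied forward dispersion relations to anomalous neutrino cross-sections \cite{GW}. Here there is no mass gap, and the graviton pole spoils the forward limit. We therefore use the smeared sum rules of Caron-Huot {\it et al.} \cite{CMRS}, which have also been applied to the number of species \cite{CL}. Closest to our work, H\"aring and Zhiboedov studied the contribution of black holes and gray discs to these sum rules \cite{HZ}, and Das and Sinha obtained a numerical bound on the radius of an absorptive disc in six dimensions \cite{DS}. What we add is an explicit four-dimensional inequality, proved for every spin at finite energy, and the limits on $M_R$ which follow from it. We begin by recalling the model and the cross-section.

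In the model of \cite{CHR}, $N_0$ real scalars, $N_{1/2}$ Weyl spinors and $N_1$ gauge bosons make the Planck mass run,
\begin{equation}
\label{run}
M(\mu)^2=M(0)^2-\frac{\mu^2}{12\pi}\left(N_0+N_{1/2}-4N_1\right).
\end{equation}
Gravity becomes strong at the scale $M_P$ defined by $M(M_P)=M_P$, and $M_R=M_P/\sqrt{8\pi}$. At long distances it keeps its measured strength, set by $\bar M=M(0)/\sqrt{8\pi}=2.435\times10^{18}$ GeV. In \cite{CF} two particles with center of mass energy $\sqrt s$ above threshold form a black hole, whatever their quantum numbers, when their impact parameter is below $b_{max}=\sqrt F\,r_s$. Here $r_s=\sqrt s/(4\pi M_R^2)$, and $F=0.647$ is the Eardley--Giddings factor \cite{EG}. The cross-section is thus
\begin{equation}
\label{disc}
\sigma=\pi b_{max}^2,\qquad b_{max}^2=\gamma s,\qquad \gamma=\frac{F}{16\pi^2M_R^4}.
\end{equation}
The inelasticity function only shifts the threshold. It will play no role, since we use (\ref{disc}) far above threshold.

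Let $\chi_1$ and $\chi_2$ be two distinct massless particles, either two scalars or two left-handed Weyl fermions. Let $A(s,t)$ be the helicity preserving amplitude for $\chi_1\chi_2\to\chi_1\chi_2$. Its $u$-channel describes $\chi_1\bar\chi_2\to\chi_1\bar\chi_2$. In each channel, with $s$ the squared energy of that channel,
\begin{equation}
\label{pw}
{\rm Im}\,A=8\pi\sum_J(2J+1)\,\rho_J(s)\,d^J_{hh}(\theta),\qquad \rho_J=1-{\rm Re}\,S_J,
\end{equation}
where $\cos\theta=1+2t/s$. We have $h=1$ in the fermion--antifermion channel and $h=0$ otherwise. Choose a scale $\Lambda$, and for $t=-q^2$ with $0\le q\le\Lambda/10$ define
\begin{equation}
\label{arc}
B(t)=\oint_C\frac{ds}{2\pi i}\,\frac{A(s,t)}{s(s+t)^2},
\end{equation}
where $C$ is the circle with diameter $[-\Lambda^2-t,\Lambda^2]$. This quantity only involves energies of order $\Lambda$. If $A$ is quadratic in $s$, then $B$ is the coefficient of $s^2$, so that graviton exchange contributes $1/(\bar M^2q^2)$.

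As usual in four dimensions, an infrared regulator is needed \cite{CMRS} (see \cite{Bellazzini} for an infrared finite formulation). We cut off the gravitational long range force at a momentum $m$, replacing $1/q^2$ by $1/(q^2+m^2)$. We take $m=10^{-42}$ GeV, about the Hubble scale. It will enter only through a logarithm. We make three assumptions.

\medskip
\noindent(i) The regulated amplitude obeys crossing and unitarity, $|S_J|\le1$. For $0\le q\le\Lambda/10$ it is analytic in $s$ outside $C$, apart from the two physical cuts, and $A/s^2\to0$ at large $|s|$. These are the standard hypotheses behind gravitational dispersion relations \cite{CMRS,Regge}.

\medskip
\noindent(ii) Graviton exchange dominates the singularities of $B$ at small $q$. Precisely, there are constants $g_0,g_1\ge0$ such that for $q\le\Lambda/10$
\begin{equation}
\label{low}
B\le g_0+\frac{2}{\bar M^2(q^2+m^2)},\qquad
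\frac{dB}{dt}\le g_1+\frac{2}{\bar M^2q^2(q^2+m^2)}.
\end{equation}
The constants account for the contact terms $s^2$ and $s^2t$. They need not be suppressed by $\bar M$, so strong gravity at a TeV is allowed. The factors of 2 leave room for loop corrections to the pole. For example, the running (\ref{run}) is a one percent effect at $q=M_P/10$. Only the combination
\begin{equation}
g=g_1+2g_0/\Lambda^2
\end{equation}
will appear.

\medskip
\noindent(iii) For $E/2\le\sqrt s\le E$ the disc (\ref{disc}) is absorptive in both channels. That is, $\rho_J\ge\eta>0$ whenever the impact parameter $(2J+1)/\sqrt s$ is at most $b_{max}$. Absorption with probability $P$ means $|S_J|^2\le1-P$, and hence one can take $\eta=1-\sqrt{1-P}$. The cross-section of \cite{CF} corresponds to $\eta=1$.

\medskip
By (i) we can open the contour onto the cuts,
\begin{equation}
B(t)=\frac1\pi\int_{\Lambda^2}^\infty ds\left[\frac{{\rm Im}\,A_{\chi_1\chi_2}(s,t)}{s(s+t)^2}+\frac{{\rm Im}\,A_{\chi_1\bar\chi_2}(s,t)}{s^2(s+t)}\right].
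\end{equation}
For $h=0$ the Wigner functions are Legendre polynomials. For $h=1$ we multiply by $d^1_{-1,-1}=1+t/s$ and use the Clebsch--Gordan series,
\begin{equation}
(2J+1)\left(1+\frac ts\right)d^J_{11}(\theta)=\sum_L(2L+1)\,\langle L\,0;1\,1|J\,1\rangle^2\,P_L(\cos\theta).
\end{equation}
The squared coefficients add up to one when summed over $J$. In all cases, therefore,
\begin{equation}
\label{sumrule}
B(t)=8\sum_{c=1}^2\int_{\Lambda^2}^\infty\frac{ds}{s^3}\sum_{L\ge0}(2L+1)\,\rho_{c,L}(s)\left(1+\frac ts\right)^{-k_c}P_L\!\left(1+\frac{2t}{s}\right),
\end{equation}
where $c$ labels the channel, $k_c$ is 1 or 2, and $\rho_{c,L}\ge0$ is a weighted average of the $\rho_J$ with $|J-L|\le1$. At $t=0$ all terms are non-negative and their sum is finite. Since $|P_L|\le1$, the convergence is absolute and uniform for $q\le\Lambda/10$.

We now need an operation which is positive on every term of (\ref{sumrule}), favors large impact parameters, and tames the graviton pole. Fix $0<p\le\Lambda/10$, and put $\epsilon=p^2/\Lambda^2\le1/100$ and $f(x)=(1-x)^4$. For a function $H(t)$ define
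\begin{equation}
\label{Phi}
\Phi[H]=280\int_0^1dx\,x^3f(x)\,\frac{d}{dt}\left[\left(1+\frac{t}{\Lambda^2}\right)^2H(t)\right]_{t=-p^2x^2}.
\end{equation}
Note that $280\int_0^1x^3f\,dx=1$ and $280\int_0^1x^5f\,dx=2/9$. An integration by parts gives
\[
\Phi[H]=\frac{140}{p^2}\int_0^1dx\,(x^2f)'\,(1-\epsilon x^2)^2H(-p^2x^2).
\]
The weight is bounded, so $\Phi$ can be applied to (\ref{sumrule}) term by term.

Consider the left-hand side first. With $\xi=q^2/\Lambda^2$ we have $(1-\xi)^2+2\xi(1-\xi)\le1$. By (\ref{low}), the derivative in (\ref{Phi}) is then at most $g+2/[\bar M^2q^2(q^2+m^2)]$. Using $f\le1$ in the second term, we obtain
\begin{equation}
\label{upper}
\Phi[B]\le g+\frac{560\,{\cal L}}{\bar M^2p^4},\qquad {\cal L}=\frac12\ln\left(1+\frac{p^2}{m^2}\right).
\end{equation}

For the right-hand side, let $\lambda=L(L+1)$ and $\delta=p^2/s\le\epsilon$. We shall prove that for all $L\ge0$, all $s\ge\Lambda^2$ and $k=1,2$,
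\begin{equation}
\label{key}
\Phi\!\left[\left(1+\frac ts\right)^{-k}P_L\!\left(1+\frac{2t}{s}\right)\right]\ge\frac{3\lambda}{4s}\,\max\left(0,\,1-\frac{\lambda\delta}{9}\right).
\end{equation}
In the proof, $P_L$ and its derivative $P_L'$ are evaluated at $1-2\delta x^2$, and integrals without limits run over $[0,1]$.

We use two classical results. By Askey's theorem \cite{Askey}, the function $\max(0,a-|{\bf x}|)^\nu$ is positive definite on ${\bf R}^d$ if $\nu\ge(d+1)/2$. By Schoenberg's theorem \cite{Schoenberg}, a continuous positive definite function of the angle on the sphere $S^d$ has non-negative coefficients in the Gegenbauer polynomials $C_n^{(d-1)/2}(\cos\theta)$. Take $\nu=3$ and restrict Askey's function to spheres $S^2$ and $S^4$ of radius $1/(2\sqrt\delta)$ in ${\bf R}^5$. A chord of length $x$ subtends an angle with $\cos\theta=1-2\delta x^2$. The two measures are $\sin\theta\,d\theta\propto x\,dx$ and $\sin^3\theta\,d\theta\propto x^3(1-\delta x^2)\,dx$. Since $C_L^{1/2}=P_L$ and $C_{L-1}^{3/2}=P_L'$, we get for $0<a\le1$
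\begin{equation}
\label{AS}
\int x(1-x)^3P_L\,dx\ge0,\qquad \int_0^a x^3(1-\delta x^2)(a-x)^3P_L'\,dx\ge0.
\end{equation}

Let $V$ be the space of $C^4$ functions on $[0,1]$ which vanish at $x=1$ together with their first three derivatives. For $v\in V$ put
\[
\|v\|=\frac1{24}\max|v''''|,\qquad I_L[v]=\int x^3(1-\delta x^2)\,v\,P_L'\,dx .
\]
Taylor's formula reads $v(x)=\frac16\int_x^1v''''(a)(a-x)^3da$, and $f''''=24$. The second inequality in (\ref{AS}) therefore gives
\begin{equation}
\label{dom}
I_L[f]\ge0,\qquad |I_L[v]|\le\|v\|\,I_L[f].
\end{equation}
Taylor's formula also gives $|v^{(4-i)}(x)|\le24\|v\|(1-x)^i/i!$ for $0\le i\le4$. By the Leibniz rule,
\[
\frac{1}{24}\left|(x^nv)''''\right|\le\|v\|\sum_{i}\binom4i\binom ni x^{n-i}(1-x)^i\le6\|v\| .
\]
If $[W]$ denotes the sum of the absolute values of the coefficients of a power series $W(x)$, it follows that
\begin{equation}
\label{mult}
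\|Wv\|\le6\,[W]\,\|v\| .
\end{equation}

Now let $w=(1-\epsilon x^2)^2(1-\delta x^2)^{-k}$ and $\varphi=-dw/d(x^2)$. The function $w$ is a product of two factors of the form $R=(1-\epsilon x^2)/(1-\delta'x^2)$, with $\delta'=0$ or $\delta'=\delta$. Each is positive and non-increasing on $[0,1]$, and satisfies
\[
[R-1]=\frac{\epsilon-\delta'}{1-\delta'}\le\epsilon,\qquad \left[\frac{dR}{d(x^2)}\right]=\frac{\epsilon-\delta'}{(1-\delta')^2}\le\epsilon .
\]
Hence $\varphi\ge0$, $[\varphi]\le2\epsilon(1+\epsilon)$ and $[w-1]\le(1+\epsilon)^2-1$. The left-hand side of (\ref{key}) equals
\begin{equation}
\label{split}
\frac{280}{p^2}\left(2\delta\int x^3fw\,P_L'\,dx+\int x^3f\varphi\,P_L\,dx\right).
\end{equation}
The second integral has no definite sign. To control it, define
\[
\kappa=20\int x^3f\varphi\,dx\ge0,\qquad r(x)=x^2f\varphi-\kappa(1-x)^3,\qquad v(x)=\int z\,r(xz)\,dz .
\]
Then $(x^2v)'=xr$. The choice of $\kappa$ makes $\int xr\,dx=0$, so $x^2v=-\int_x^1z\,r(z)\,dz$, which shows that $v\in V$. The cubic term in $r$ drops out of $v''''(x)=\int z^5r''''(xz)\,dz$. Thus $\|v\|\le\frac16\|x^2\varphi f\|\le[\varphi]$ by (\ref{mult}). Integrating by parts and using the first inequality in (\ref{AS}),
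\[
\int x^3f\varphi P_L\,dx=\kappa\int x(1-x)^3P_L\,dx+\int(x^2v)'P_L\,dx\ge4\delta\int x^3v\,P_L'\,dx .
\]
So (\ref{split}) is at least $(560/s)\,I_L[\tilde f]$, where $\tilde f=(wf+2v)/(1-\delta x^2)\in V$. By (\ref{mult}) and $\epsilon\le1/100$,
\[
\|\tilde f-f\|\le6\left(\frac{(1+\epsilon)^2}{1-\epsilon}-1\right)+4\epsilon(1+\epsilon)\left(1+\frac{6\epsilon}{1-\epsilon}\right)<0.23 .
\]
Equation (\ref{dom}) now gives $I_L[\tilde f]\ge\frac34I_L[f]\ge0$.

It remains to bound $I_L[f]$ for $L\ge1$. We have $P_L'(1)=\lambda/2$, and $|P_L''|\le P_L''(1)=\lambda(\lambda-2)/8$ on $[-1,1]$. Therefore
\[
(1-\delta x^2)P_L'\ge\frac\lambda2(1-\delta x^2)\left(1-\frac{(\lambda-2)\delta x^2}{2}\right)\ge\frac\lambda2\left(1-\frac{\lambda\delta x^2}{2}\right).
\]
Integrating against $x^3f$ gives $560\,I_L[f]\ge\lambda(1-\lambda\delta/9)$. This completes the proof of (\ref{key}).

Every term of (\ref{sumrule}) thus contributes non-negatively to $\Phi[B]$, and we may keep the black holes alone. Let $b=\sqrt\gamma\,E$ be the radius of the disc at energy $E$, and suppose that
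\begin{equation}
\label{cond}
E\ge5\Lambda,\qquad b\Lambda\ge30 .
\end{equation}
We choose $p=3/b\le\Lambda/10$. Write $s=\tau E^2$ with $1/4\le\tau\le1$, and $j=\sqrt\gamma\,s/2$. Then $j=bE\tau/2\ge75\tau$ and $j^2\delta=9\tau/4$. By (iii), $\rho_J\ge\eta$ for $J\le j-1/2$, so $\rho_{c,L}\ge\eta$ for $L<n=\lfloor j-1/2\rfloor$. The sum over these waves is elementary:
\begin{align}
\sum_{L=0}^{n-1}(2L+1)\,\lambda\left(1-\frac{\lambda\delta}{9}\right)&=\frac{n^2(n^2-1)}{2}\left(1-\frac{2(n^2-1)\delta}{27}\right)\nonumber\\
&\ge\frac{j^4}{2}\left(1-\frac8j\right)\left(1-\frac\tau6\right).
\end{align}
We used $n\le j$ and $n^2(n^2-1)\ge(n-\frac12)^4\ge(j-2)^4\ge j^4(1-8/j)$. Inserting (\ref{key}) in (\ref{sumrule}) and adding the two channels,
\begin{equation}
\label{lower}
\Phi[B]\ge\frac38\,\eta\,\gamma^2E^2\int_{1/4}^1d\tau\left(1-\frac{8}{75\tau}\right)\left(1-\frac\tau6\right)>\frac15\,\eta\,\gamma^2E^2,
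\end{equation}
since the integral is $\frac{43}{64}-\frac{8}{75}(\ln4-\frac18)>0.537$. Finally we compare with (\ref{upper}), where $p^{-4}=\gamma^2E^4/81$ and $560/81<7$. Under (i)--(iii) and (\ref{cond}), we arrive at
\begin{equation}
\label{main}
\left(\frac{F}{16\pi^2}\right)^2\frac{E^2}{M_R^8}\left(\frac\eta5-7{\cal L}\,\frac{E^2}{\bar M^2}\right)\le g .
\end{equation}

This is our main result. From now on we take $\eta=1$ and $E\le2.4\times10^{16}$ GeV, so that $E<\bar M/100$. Then $p\le E/50$ gives ${\cal L}<140$, and the last bracket exceeds $0.102$. In particular $b^4\le10\,gE^2$. The area of a black disc can thus grow at most like $E$ in this range, while (\ref{disc}) makes it grow like $E^2$.

We first apply (\ref{main}) to the model of \cite{CHR}. We take for $\chi_1$ and $\chi_2$ two of the hidden fields, treated as massless, and assume that (\ref{disc}) applies to them as it does to neutrinos and partons. A single pair is enough, so we need no universality between different hidden sectors. These fields interact only gravitationally, and the scale at which this interaction becomes strong is $\Lambda=M_P$. We make that statement quantitative by giving the contact terms their strong coupling size \cite{MG},
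\begin{equation}
\label{nda}
g_0=\frac{16\pi^2}{M_P^4},\qquad g_1=\frac{16\pi^2}{M_P^6},\qquad\mbox{so that}\qquad g=\frac{3}{32\pi M_R^6}.
\end{equation}
For comparison, a scalar $t$-channel $J=2$ wave which is completely absorbed above $M_P$ has discontinuity $40\pi P_2(1+2s/t)$. It contributes $120/M_P^4+80\,t/M_P^6$ to the coefficient of $s^2$, which is below (\ref{nda}).

Let $X=E/M_R$. Then $E/\Lambda=X/\sqrt{8\pi}$ and $b\Lambda=X\sqrt{F/2\pi}$, so both conditions (\ref{cond}) hold for $X\ge94$. For such $X$, equation (\ref{main}) gives
\begin{equation}
X^2\left(\frac15-980\,\frac{E^2}{\bar M^2}\right)\le1778 .
\end{equation}
We conclude that
\begin{equation}
\label{hidden}
M_R>\frac{E}{95}\quad(E\le10^{15}\ {\rm GeV}),\qquad M_R>\frac{E}{133}\quad(E\le2.4\times10^{16}\ {\rm GeV}).
\end{equation}
If the contact terms exceed (\ref{nda}) by a factor $K>1$, the two denominators are multiplied by $\sqrt K$.

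The cosmogenic flux used in \cite{CF,AFGS} comes from a proton spectrum cut off at $3\times10^{12}$ GeV. A neutrino of $10^{12}$ GeV striking a nucleon has $E=1.37\times10^6$ GeV. If (\ref{disc}) is trusted up to this energy, then
\begin{equation}
M_R>14\ {\rm TeV},\qquad M_P>72\ {\rm TeV}.
\end{equation}
This is about thirty times the AGASA limit, and beyond the kinematic reach of the LHC. Stopping at neutrinos of $10^{11}$ GeV still gives $M_R>4.5$ TeV. If the cross-section holds up to $E=2.4\times10^{16}$ GeV, then
\begin{equation}
M_R>1.8\times10^{14}\ {\rm GeV},\qquad M_P>9\times10^{14}\ {\rm GeV}.
\end{equation}

A bound which makes no reference to the hidden sector follows by taking two different neutrinos as probes, neglecting their masses, with $\Lambda=100$ GeV. We estimate $g$ by power counting.
\begin{itemize}
\item Tree level $Z$ exchange is linear in $s$ and drops out of $B$. Electroweak loops give $g_0\sim G_F^2$ and $g_1\sim G_F^2/m_Z^2$, that is $g\sim4\times10^{-14}$ GeV$^{-6}$ before loop factors.
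\item Pairs of light particles exchanged with spin two couple to neutrinos through operators of dimension at least eight. They give terms of the type $t^2\ln(-t)$ in $B$, whose first derivative is bounded.
\item Contact terms of strong coupling size, at a scale as low as 488 GeV, would add less than $6\times10^{-13}$ GeV$^{-6}$.
\end{itemize}
In the absence of new light mediators we may therefore take $g=10^{-12}$ GeV$^{-6}$. For $E\ge5\Lambda$, either the second condition in (\ref{cond}) fails, which means $M_R^2>\sqrt F\,E\Lambda/(120\pi)$, or (\ref{main}) gives $M_R^4\ge FE/(16\pi^2\sqrt{10g})$. For $E\ge10^5$ GeV the second limit is the weaker one, and so in both cases
\begin{equation}
\label{nu}
M_R>74\ {\rm TeV}\left(\frac{E}{2.4\times10^{16}\ {\rm GeV}}\right)^{1/4}.
\end{equation}
This exceeds the collision energy of the LHC once $E>3\times10^{13}$ GeV. The value of $g$ is an estimate rather than a calculation, but the limit scales only as $g^{-1/8}$. Raising $g$ by four more orders of magnitude would replace 74 TeV by 23 TeV.

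It should be kept in mind what these limits mean. Like the AGASA limit, they concern the Planck mass which appears in the cross-section (\ref{disc}). They need no neutrino flux, acceptance or parton distribution. In exchange, they rely on assumption (i), which includes Lorentz invariance and is not a theorem in quantum gravity, and on the size of $g$. They do not apply to large extra dimensions, where light Kaluza--Klein gravitons violate (\ref{low}). Nor do they exclude a theory which becomes strong at a TeV but departs from (\ref{disc}) above threshold. Small black holes in theories with many species are indeed expected to be non-classical \cite{DvaliRedi}. Collider searches, which use the cross-section only near threshold, remain an independent test of that possibility.

For such a theory, (\ref{hidden}) says where the departure must occur: the geometric formula has to fail within a factor of about one hundred in energy above $M_R$. For $M_R=488$ GeV this happens below 47 TeV, which corresponds to cosmic neutrinos of about $10^9$ GeV. Under our assumptions, the large hidden sector model cannot have both a Planck mass accessible at the LHC and a geometric black hole cross-section throughout the cosmic ray range.

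\end{document}
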